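# Superheavy complements beyond monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishikawa proved that the complement of disjointly embedded convex sets is superheavy if $c_1=\kappa\omega$ on $\pi_2(M)$ with $\kappa\le0$. For balls, and for disc bundles around symplectic submanifolds, we replace this hypothesis by a necessary and sufficient condition, valid on every closed semipositive manifold. It follows from an exact formula for the spectral invariants of cone-shaped Hamiltonians. We also prove Ishikawa's conclusion for all convex sets in every minimal four-manifold with $b^+>1$. Finally, we replace convexity by a non-resonance condition whenever $c_1=\kappa\omega$.

## 1. Introduction

Let $(M^{2n},\omega)$ be closed and connected. We call a closed set *superheavy* if it is $e$-superheavy in the sense of Entov and Polterovich [EP2] for every nonzero idempotent $e$ of quantum homology.

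### Previous results

Ishikawa's main theorem [I, Theorem 1.1] states that if $c_1=\kappa\omega$ on $\pi_2(M)$ with $\kappa\le 0$, then the complement of disjointly embedded convex open subsets of $\mathbb R^{2n}$ is superheavy. For $\kappa>0$ he obtains the same conclusion under a size bound, extending work of Seyfaddini [Se].

The strongest later results I know of are these.

* Tanny [Tan] treats portable Liouville domains with incompressible, dynamically convex boundary in monotone manifolds of either sign. The positive case needs a size bound.
* The skeleton of a Donaldson divisor is superheavy when $\kappa\le0$; see Tonkonog–Varolgunes [TV], Mak–Sun–Varolgunes [MSV] and Sun [Su].
* For $\kappa>0$, Borman–Sheridan–Varolgunes [BSV] and Jo–Kang [JK] study skeleta by relative symplectic cohomology. Dickstein–Ganor [DG] compute this invariant for balls in $\mathbb{CP}^n$.

All of these results require $c_1$ and $\omega$ to be linearly dependent on $\pi_2(M)$. Theorems A, B and D below do not.

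### Notation

Fix a field $\mathbb K$, equal to $\mathbb Q$ if $M$ is not semipositive, and a countable subgroup $\Gamma\subset\mathbb R$ containing $\omega(\pi_2(M))$. Let $\Lambda$ be the Novikov field of series $\sum a_\lambda T^\lambda$ with $\lambda\in\Gamma$ and $\lambda\to+\infty$. Let $QH=H_*(M;\Lambda)$, with quantum product $*$ and $\Lambda$-bilinear intersection pairing $\langle\,,\rangle$. All powers are quantum powers. On $\Lambda$ and $QH$ put
$$\nu\Big(\sum a_\lambda T^\lambda\Big)=-\min\{\lambda:a_\lambda\ne0\},\qquad \nu(0)=-\infty .$$
We write $c(\alpha,H)$ for spectral invariants and $\zeta_e(H)=\lim_N c(e,NH)/N$.

Let $Z\subset M$ be a closed connected symplectic submanifold of positive codimension. Let $p:V\to Z$ be its normal bundle, with a Hermitian metric and a unitary connection. Let $\lambda_V$ be the 1-form that vanishes on horizontal vectors and equals $\frac12\sum(x_idy_i-y_idx_i)$ on the fibres. Put
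$$\mu(v)=\pi|v|^2,\qquad \omega_V=p^*\omega_Z+d\lambda_V .$$
Horizontal and vertical vectors are $\omega_V$-orthogonal. An almost complex structure $J_Z$ on $Z$ gives $J_V=J_Z\oplus i$ on $V$.

A **tube of capacity $a$** around $Z$ is an open neighbourhood $U\subset M$ identified symplectically with $(\{\mu<a\},\omega_V)$, such that some $J_V$ is $\omega_V$-compatible on $\{\mu<a\}$. A tube around a point is just an embedded open ball of capacity $a$. Embedded products $Z\times B^{2m}(a)$ and Biran's disc bundles [B] are also tubes. We extend $(a-\mu)_+$ by zero to $M$.

For $\alpha\in QH$ and $k\ge1$ set
$$\nu_k(\alpha,Z)=\max_{\beta\in H_*(Z;\mathbb K)}\nu\big\langle\alpha,\ \beta*[Z]^{k-1}\big\rangle,$$
where $\beta$ is pushed forward to $M$. Thus $\nu_k(\alpha,\mathrm{pt})=\nu\langle\alpha,[\mathrm{pt}]^k\rangle$. For a nonzero idempotent $e$ set
$$\sigma_e(Z)=\lim_{k\to\infty}\frac{-\nu(e*[Z]^k)}{k}\in[0,\infty].$$
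The limit exists by superadditivity. It is the least valuation of an eigenvalue of multiplication by $[Z]$ on $e*QH$.

### New results

Recall that semipositive manifolds include all symplectic manifolds of dimension at most six.

**Theorem A.** *Let $M$ be semipositive. Let $U_1,\dots,U_m$ be disjoint tubes of capacities $a_j$ around submanifolds $Z_j$. For all $\alpha\ne0$ and $\tau_j\ge0$,*
$$c\Big(\alpha,\sum_j\tau_j(a_j-\mu_j)_+\Big)=\max\Big\{\nu(\alpha),\ \sup_{j,\;k\ge1}\big(\min(k,\tau_j)\,a_j+\nu_k(\alpha,Z_j)\big)\Big\}.$$

**Theorem B.** *In the same setting, $M\setminus\bigsqcup U_j$ is $e$-superheavy if and only if $a_j\le\sigma_e(Z_j)$ for every $j$.*

Here are two consequences.

**Balls.** Superheaviness of the complement of a ball packing depends only on the largest capacity, and not on the embeddings. If $[\mathrm{pt}]$ is nilpotent, the complement of *every* ball packing is superheavy.

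For instance, $[\mathrm{pt}]^2=0$ whenever all three-point invariants $GW_A(\mathrm{pt},\mathrm{pt},\cdot)$ vanish. This covers all non-uniruled manifolds, and all Kähler manifolds in which some two points are not joined by a chain of rational curves. When $[\mathrm{pt}]^2=0$, Theorem A also gives the optimal bound $\sup_Fc([M],F)=\max_j a_j$, where $F$ ranges over Hamiltonians supported in the balls.

**Skeleta.** Let $M$ be a semipositive Kähler manifold with $n\ge2$ and $[\omega]$ integral. Let $Z$ be a smooth complex hypersurface dual to $d[\omega]$. By [B], the complement of the skeleton is a tube of capacity $1/d$. So the skeleton is $e$-superheavy if and only if $\sigma_e(Z)\ge 1/d$.

This holds if the canonical bundle is nef, since then $[Z]^{n+1}=0$ for degree reasons. It also holds if $\operatorname{char}\mathbb K$ divides $d$, since then $[Z]=0$. In the latter case [JK] proved the weaker property of SH-fullness for monotone $M$, and superheaviness for $\mathbb{CP}^n$.

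The next theorem removes convexity. Suppose $c_1=\kappa\omega$ on $\pi_2(M)$. Let $\overline U\subset M$ be a Liouville domain with interior $U$. Assume that its core is displaceable in $M$, and that every closed Reeb orbit contractible in $M$ is contractible in $\overline U$. Any embedded smooth star-shaped domain qualifies.

Let $\rho:\overline U\to[0,1]$ be the Liouville coordinate. For a contractible closed Reeb orbit $y$ of period $T(y)$, let $\Delta(y)$ be the mean index of the linearized flow of $X_\rho$, computed with a disc in $\overline U$. Let $R(U)$ be the closure of the set of ratios $\Delta(y)/2T(y)$.

**Theorem C.** *Let $c_1=\kappa\omega$ on $\pi_2(M)$, with $\kappa\in\mathbb R$. Let $U_j$ be disjoint open sets, each exhausted by domains $U$ as above such that $\kappa x\notin R(U)$ for all $x\in(0,1)$. Then $M\setminus\bigsqcup U_j$ is superheavy.*

A convex open set is exhausted by strictly convex ones. For these, $D^2\rho$ is uniformly positive definite, so $R(U)\subset(0,\infty)$ by the comparison lemma [I, §§3–4]. Hence Theorem C contains Ishikawa's theorem.

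For $\kappa\ne0$, Tanny's hypotheses imply $R(U)\subset[\max(\kappa,0),\infty)$, so her superheaviness result is covered too. For an ellipsoid $E(a_1,\dots,a_n)$ and $\kappa>0$, the condition reads $\sum1/a_i\ge\kappa$. This is sharp in $\mathbb{CP}^n$, since a standard ellipsoid violating it contains the Clifford torus.

**Theorem D.** *Let $M$ be a minimal symplectic four-manifold with $b^+>1$. Then the complement of any disjointly embedded convex open subsets of $\mathbb R^4$ is superheavy.*

For example, this applies to the elliptic surfaces $E(m)$ with $m\ge3$, where $c_1$ is never proportional to $\omega$.

I do not know whether nilpotence of $[\mathrm{pt}]$ suffices for arbitrary convex sets in every dimension.

**Sources of ideas.** The deformation arguments follow [I]. Lemma 1 is a version of the Alexander–Taylor–Ullman inequality [ATU]. Detecting quantum powers through constant solutions is in the spirit of McDuff–Tolman [MT] and Çineli–Ginzburg–Gürel [CGG]. Theorem C refines the action–index method of [EP2, I, Tan, Su]. Filtering Floer complexes by intersection with a divisor, as in Theorem D, is a familiar device; see [BSV].

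## 2. Standard facts

We use the conventions of [I]. Thus $\iota_{X_H}\omega=-dH$, the action is $\mathcal A_H(x,w)=\int H\,dt-\int w^*\omega$, and Floer's equation is $\partial_su+J(\partial_tu-X_H)=0$. A maximum of a small Morse function has $CZ=-n$. Attaching a sphere $A$ to a capping lowers the action by $\omega(A)$ and raises $CZ$ by $2c_1(A)$.

For a Floer chain $\xi$, let $\ell_H(\xi)$ be the largest action of its terms. Then $c(\alpha,H)$ is the infimum of $\ell_H$ over cycles representing $\alpha$.

**(F1)** [Oh, U1, U2] The function $c(\alpha,\cdot)$ is monotone and commutes with adding constants, so it is 1-Lipschitz in $C^0$. Moreover $c(\alpha,0)=\nu(\alpha)$ and $c(\alpha*\beta,H)\le c(\alpha,H)+\nu(\beta)$. The number $c([M],H)$ is at most the displacement energy of the support of $H$. For nondegenerate $H$ the infimum defining $c$ is attained, and $c([M],H)$ is the action of a capped orbit with $CZ=-n$.

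**(F2)** [EP2; I, §2] A closed set $X$ is $e$-superheavy if and only if $\zeta_e(H)=0$ for one, equivalently every, continuous $H\ge0$ with zero set $X$. Also $\zeta_e\le\zeta_{[M]}$, and $\zeta_e$ is subadditive on disjointly supported functions. Therefore $M\setminus\bigsqcup U_j$ is superheavy if $\zeta_{[M]}(F)=0$ for every $F\ge0$ compactly supported in a single $U_j$.

The next two facts are used only for semipositive $M$.

**(F3)** [EP1] Let $G(t,x)=m-K(-t,x)$ with $m$ constant. Then $CF(G)$ is the dual complex of $CF(K)$, with dual bases given by reversing orbits. The pairing satisfies $\nu\langle\xi,\eta\rangle\le\ell_K(\xi)+\ell_G(\eta)-m$. On homology it is the intersection pairing.

**(F4)** [PSS, §3; MS, Ch. 12] Fix distinct points $z_1,\dots,z_k\in\mathbb C$ and cycles $B_1,\dots,B_k$ in $M$. Consider maps $u:\mathbb C\to M$ with $u(z_i)\in B_i$, solving a Cauchy–Riemann equation with Hamiltonian term that is Floer's equation for $G$ near infinity. The count of rigid solutions is a cycle in $CF(G)$ representing $[B_1]*\dots*[B_k]$.

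As usual, we may compute these counts and the differential using non-generic data. Suppose that, in a range of bounded energy, all stable solutions are regular and have no sphere bubbles. Then Gromov–Floer compactness and the implicit function theorem show that all nearby generic data give the same count in that range. The perturbation can be chosen to leave the periodic orbits, their actions and the spectral invariants unchanged.

## 3. An area inequality

Fix a tube $U$ of capacity $a$ and a number $0<r<a$. Fix a compatible $J$ on $M$ equal to $J_V$ near $\{\mu\le r\}$. Let $\mu_r=\min(\mu,r)$, extended by $r$ outside $U$.

**Lemma 1.**

(a) *If $u$ is a $J$-holomorphic map of the closed unit disc $D$ with $u(0)\in Z$, then*
$$\int_0^1\mu_r\big(u(e^{2\pi it})\big)\,dt\le\int_Du^*\omega .$$

(b) *A $J$-holomorphic sphere that meets $Z$ and is not contained in $Z$ has area at least $r$.*

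*Proof.* (a) Choose a smooth $\phi:[0,\infty)\to[0,r]$ with $0\le\phi'\le1$. Require $\phi(x)=x$ for $x\le r-\epsilon$, and $\phi$ equal to a constant $\phi_\infty$ for $x\ge r-\epsilon/2$. Put $\theta=\lambda_V/\mu$ and
$$\omega_\phi=p^*\omega_Z+d(\phi(\mu)\theta).$$
This is a smooth form on all of $V$.

It is nonnegative on $J_V$-complex lines. Indeed, horizontal and vertical vectors are $\omega_\phi$-orthogonal. On a fibre the form is $\phi'\,d\mu\wedge\theta+\phi\,d\theta$, and both terms are nonnegative because $d\theta$ is the pulled-back Fubini–Study form. Its horizontal part at $v$ equals the horizontal part of $\omega_V$ at $\sqrt{\phi(\mu)/\mu}\;v$, which is a point of the tube.

Let $W=u^{-1}\{\mu<r\}$. On $W$, the map $u$ is a holomorphic section $v$ of $(p\circ u)^*V$, and $v(0)=0$. So $\tilde u(z)=v(z)/z$ is a $J_V$-holomorphic map $W\to V$. Define on $W$
$$\psi=u^*(\phi(\mu)\theta)-\tilde u^*(\phi(\mu)\theta).$$

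Write $t=\arg z/2\pi$. Where $v\neq0$ we have $u^*\theta-\tilde u^*\theta=dt$. Also $\mu(\tilde u)\ge\mu(u)$, with equality on $\partial D$. Hence $\psi=\phi_\infty dt$ wherever $\mu(u)>r-\epsilon/2$, and $\psi$ extends smoothly to $D$ by this formula. Its restriction to $\partial D$ is $\phi(\mu_r(u))\,dt$. Stokes' theorem gives
$$\int_{\partial D}\phi(\mu_r(u))\,dt=\int_W(u^*\omega_\phi-\tilde u^*\omega_\phi)\le\int_Wu^*\omega_\phi .$$
As $\epsilon\to0$, the right side tends to $\int_Wu^*\omega$ by dominated convergence. This proves (a).

(b) Suppose $\mu_r=r$ at some point of the sphere. Place that point at $\infty$, place a point mapping to $Z$ at $0$, and apply (a) to larger and larger discs. Otherwise the sphere lies in $\{\mu<r\}$. A fibrewise dilation then gives a homotopic $J$-holomorphic sphere with $\max\mu=r$, and the first case applies. ∎

## 4. Proof of Theorem A

### 4.1. Planes with $k$ points on $Z$

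Fix an integer $k\ge1$ and $0<\tau_1<k$. Choose $L>0$ so small that
$$q:=\frac{\tau_1}{k}(1+\pi L)<1 .$$
Choose points $z_1,\dots,z_k$ such that the discs $D_i=\{|z-z_i|\le e^{2\pi L}\}$ are disjoint. Choose a 1-form $\gamma$ on $\mathbb C$ with the following properties.

* On $D_i$, in coordinates $z-z_i=e^{2\pi(s+it)}$, we have $\gamma=b(s)dt$. Here $b$ is nondecreasing, $b=0$ for $s\le0$, and $b=1/k$ near $s=L$.
* $\gamma$ is closed outside the discs $D_i$.
* Outside a large disc $D_\infty$, in coordinates $z=e^{2\pi(s+it)}$, we have $\gamma=dt$.

Such a form exists because its periods around the discs $D_i$ add up to 1. Let $\chi(s)$ be a nondecreasing cutoff that vanishes on $D_\infty$ and equals 1 near infinity.

Let $G^0$ be a smooth function on $M$ with $G^0\le\tau_1\mu_r$. Let $G$ be a nondegenerate Hamiltonian with $|G-G^0|\le2\delta$. Consider the equation
$$\big(du-X_{G^0}\otimes\gamma-\chi X_{G-G^0}\otimes dt\big)^{0,1}=0,\qquad u(z_i)\in Z. \tag{1}$$
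A stable solution may have sphere bubbles, possibly carrying marked points, and broken-off Floer cylinders. Its *output* is the final orbit, capped by the whole configuration.

**Lemma 2.** *A stable solution of (1) with total energy $E$ has output of action at most $2\delta-(1-q)E$.*

*Proof.* Let $u$ be the principal component. By Stokes' theorem the action of the output is
$$\int G^0(u)\,d\gamma+\int\chi'(s)(G-G^0)(t,u)\,ds\,dt-E. \tag{2}$$
The middle term is at most $2\delta$.

Use the coordinates on $D_i$. Let $E_i'$ be the area of $u$ on $\{s\le0\}$ plus the area of the bubbles attached at $z_i$. Let $E_i''=\int_0^L\!\int_0^1|\partial_su|^2dt\,ds$. Put
$$N(s)=\big\|\sqrt{\mu_r}\circ u(s,\cdot)\big\|_{L^2(S^1)}.$$

We claim that $N(0)^2\le E_i'$. If $u(z_i)\in Z$, this is Lemma 1(a). Otherwise a chain of spheres joins $u(z_i)$ to $Z$. One of these spheres has area at least $r\ge N(0)^2$, by Lemma 1(b).

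The function $\sqrt{\mu_r}$ is $\sqrt\pi$-Lipschitz for the metric $\omega(\cdot,J\cdot)$. So for $0\le s\le L$, two applications of Cauchy–Schwarz give
$$N(s)\le\sqrt{E_i'}+\sqrt{\pi LE_i''}\le\sqrt{(1+\pi L)(E_i'+E_i'')}.$$
Therefore
$$\int_{D_i}G^0(u)\,d\gamma\le\tau_1\int_0^Lb'(s)N(s)^2ds\le q(E_i'+E_i'').$$
Summing over $i$ bounds the first term of (2) by $qE$. ∎

**The lower bound in Theorem A.** In (F4), take $B_1$ to be a cycle in $Z$ representing $\beta$, and take $B_2=\dots=B_k=Z$. Apply Lemma 2, letting $G^0\to\tau_1\mu_r$ and $\delta\to0$. Together with continuity, this gives
$$c(\beta*[Z]^{k-1},\tau\mu_r)\le0\qquad(0\le\tau\le k).$$
Since $\tau(r-\mu)_+=\tau r-\tau\mu_r$, fact (F3) yields
$$c(\alpha,\tau(r-\mu)_+)\ge\tau r+\nu_k(\alpha,Z)\qquad(0\le\tau\le k).$$
Let $r\to a$ and use monotonicity and $c(\alpha,0)=\nu(\alpha)$. This proves the inequality "$\ge$".

### 4.2. The upper bound

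**Proposition 3.** *Let $F\ge0$ be a smooth function on $M$ vanishing on $U$, and let $k-1\le\tau_0\le\tau_1\le k$. Then*
$$c(\alpha,F+\tau_1(r-\mu)_+)\le\max\big\{c(\alpha,F+\tau_0(r-\mu)_+),\ \tau_1r+\nu_k(\alpha,Z)\big\}.$$

This implies the inequality "$\le$" in Theorem A. Start from the zero Hamiltonian and raise the slope in one tube at a time, through the successive intervals $[k-1,k]$. Take for $F$ smooth approximations of the cones already built in the other tubes. Finally let $r_j\to a_j$.

We now prove the proposition. By continuity we may assume $k-1<\tau_0<\tau_1<k$.

**The Hamiltonians.** Fix $0<\epsilon<r/6$. Choose smooth functions $g_0,g_1$ on $[0,a)$ with slopes in $[-1,0]$, such that

* $g_0'=-1$ on $[0,r-\epsilon]$ and $g_0=0$ on $[r,a)$;
* $g_1'=-1$ on $[0,r-3\epsilon]$ and $g_1=0$ on $[r-2\epsilon,a)$.

For $\tau\in[\tau_0,\tau_1]$ put
$$H_\tau=F+\tau_0g_0(\mu)+(\tau-\tau_0)g_1(\mu),\qquad m_\tau=H_\tau|_Z,\qquad G^0_\tau=m_\tau-H_\tau .$$
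Then $H_\tau$ is $O(\epsilon)$-close to $F+\tau(r-\mu)_+$. We have $m_\tau\le\tau_1r$ and $G_\tau^0\le\tau_1\mu_r$.

On $\{\mu\le r-\epsilon\}$ the slope of $H_\tau$ lies in $[-\tau_1,-\tau_0]$, which contains no integer. So the only 1-periodic orbits there are the points of $Z$. Outside this set, $H_\tau$ does not depend on $\tau$.

Choose a Morse function $f:Z\to[0,1]$ with Morse–Smale gradient. Let $\tilde f$ be $f\circ p$ times a cutoff in $\mu$ that equals 1 for $\mu\le r/4$ and 0 for $\mu\ge r/2$. For small $\delta>0$, the orbits of $H_\tau-\delta\tilde f$ in $\{\mu\le r-\epsilon\}$ are exactly the critical points of $f$, and they are nondegenerate.

Make the remaining orbits nondegenerate by a time-dependent perturbation $P_\delta$ supported outside $\{\mu\le r-\epsilon\}$. Choose it independent of $\tau$, with $|P_\delta|\le\delta$ and $P_\delta\to0$ in $C^\infty$. Put
$$K_\tau=H_\tau-\delta\tilde f+P_\delta,\qquad G_\tau(t,x)=m_\tau-K_\tau(-t,x).$$
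Then $|G_\tau-G^0_\tau|\le2\delta$, and $G_\tau=\tau\mu+\delta f\circ p$ near $Z$. The actions of the orbits of $K_\tau$ off $Z$, shifted by $\Gamma$, form a countable set $S$ that does not depend on $\tau$.

**Lemma 4.** *For small $\delta$ and all $\tau\in[\tau_0,\tau_1]$, stable solutions of energy at most $2\delta/(1-q)$ have the following form.*

(a) *A Floer trajectory of $G_\tau$ with an end on $Z$ is a possibly broken negative gradient line of $\delta f$ in $Z$.*

(b) *A solution of (1) for $(G^0_\tau,G_\tau)$ is constant on $D_\infty$ with value in $Z$, and then follows a possibly broken negative gradient line of $f$.*

*All these solutions are regular, including the constraints $u(z_i)\in Z$ in (b).*

*Proof. Step 1: confinement.* Take a sequence of such solutions with $\delta\to0$, and assume that $\tau$ converges. The energy tends to zero, so there are no sphere bubbles. By elliptic compactness, the maps and their translates along the ends subconverge to solutions of zero energy.

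On $D_\infty$, a limit satisfies $du=X_{G^0_\tau}\otimes\gamma$ and passes through $Z$. Since the vector field vanishes on $Z$, this limit is constant.

On a cylinder or a cylindrical end, every loop $u(s,\cdot)$ is uniformly close to a 1-periodic orbit of $G^0_\tau$. No such orbit meets $\{0<\mu\le r-\epsilon\}$. By continuity in $s$, all the loops stay close to $Z$. Applying this to each piece in turn, we find that $\mu\circ u$ and $|du|$ tend to zero uniformly.

*Step 2: the normal equation.* Near $Z$, the field $X_{f\circ p}$ is horizontal and $X_\mu(v)=2\pi iv$. View $u$ as a section $v$ of $(p\circ u)^*V$. It satisfies the linear equation
$$(\nabla v-2\pi i\tau\,\gamma\, v)^{0,1}=0,$$
with $\gamma=dt$ in case (a). It decays exponentially at the ends, and in case (b) it vanishes at each $z_i$.

Since $|du|$ is uniformly small, $(p\circ u)^*V$ has a unitary trivialization with uniformly small connection form. So our operator is close in norm to the one for the trivial connection. We check that this model operator is invertible on $W^{1,4}$, with cylindrical measure on the ends.

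On the cylinder, the model is $\partial_s+i\partial_t+2\pi\tau$. It is invertible because $\tau\notin\mathbb Z$.

On the plane, choose $h$ with $\bar\partial h=2\pi i\tau\gamma^{0,1}$ and $h=-\tau\log|z|+O(1)$ at infinity. The substitution $v=e^hP$ turns the model into $\bar\partial$ on the weighted space of functions growing more slowly than $|z|^\tau$. This operator is surjective. Its kernel consists of the polynomials of degree at most $k-1$, because $k-1<\tau<k$. Evaluation at $z_1,\dots,z_k$ is an isomorphism on this kernel. Thus the model with the $k$ vanishing conditions is invertible.

It follows that $v=0$, so $u$ lies in $Z$. It also follows that the normal part of the constrained linearized operator is invertible. This part is complex linear, so it does not affect signs.

*Step 3: the equation in $Z$.* In $Z$ the equation is $\partial_su+J(\partial_tu-\delta\chi(s)X_f)=0$, with $\chi=1$ in case (a). Both $\delta$ and $|du|$ are small. The standard argument for small Morse functions ([SZ, Theorem 7.3], [HS, §7]), which is unaffected by the cutoff, shows that $\partial_tu=0$ and that $u$ is regular in $Z$. ∎

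**Leading terms.** Fix $\tau$ and drop it from the notation. Let $(CM_*,\partial_0)$ be the Morse complex of $f$ over $\mathbb K$. Using constant cappings, regard it as a subspace of $CF(G)$, where its generators have actions in $[0,\delta]$. Regard the dual complex $(CM^*,\partial_0^*)$ as a subspace of $CF(K)$, where its generators have actions in $[m-\delta,m]$.

By Lemma 4(a), the trajectories of energy at most $\delta$ with an end on $Z$ are exactly the Morse trajectories. Hence
$$\ell_G(\partial y-\partial_0y)<0\quad(y\in CM_*),\qquad \ell_K(\partial y-\partial_0^*y)<m-\delta\quad(y\in CM^*). \tag{3}$$

Let $x\in CM_*$ be a Morse cycle of class $\beta$. Apply (F4) with a generic cycle $B_1\subset Z$ representing $\beta$, and with $B_2=\dots=B_k=Z$. By Lemma 2, solutions with output of action $\ge0$ have energy at most $2\delta/(1-q)$. By Lemma 4(b), they count the intersections of $B_1$ with the stable manifolds of $f$. So they contribute a Morse cycle homologous to $x$.

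Adding a Floer boundary and using (3), we obtain a cycle $\eta_x\in CF(G)$ with
$$[\eta_x]=\beta*[Z]^{k-1},\qquad\ell_G(\eta_x-x)<0. \tag{4}$$

**End of the proof of Proposition 3.** Suppose that
$$c(\alpha,K_{\tau_1})>\max\{c(\alpha,K_{\tau_0}),\ \tau_1r+\nu_k(\alpha,Z)\}.$$
The function $\tau\mapsto c(\alpha,K_\tau)$ is continuous and $S$ is countable. So there is a $\tau$ for which $c:=c(\alpha,K_\tau)$ satisfies
$$c\notin S,\qquad c>m+\nu_k(\alpha,Z).$$

By (F1), choose a cycle $\xi$ representing $\alpha$ with $\ell_K(\xi)=c$. Write
$$\xi=\xi'+\sum_{\lambda\le m-c}T^\lambda\xi_\lambda,\qquad\xi_\lambda\in CM^* .$$
Here $\xi'$ collects the terms off $Z$ and the terms on $Z$ with exponent greater than $m-c$. Since $c\notin S$, we have $\ell_K(\xi')<c$. The sum is finite, and each nonzero term has $\lambda\ge m-c-\delta$ because $\ell_K(\xi)=c$.

Let $x$ be any Morse cycle, of class $\beta$. By (F3) and (4),
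$$\pm\langle\alpha,\beta*[Z]^{k-1}\rangle=\sum_{\lambda\le m-c}T^\lambda\langle\xi_\lambda,x\rangle+\langle\xi',x\rangle+\langle\xi,\eta_x-x\rangle .$$
The left side contains only exponents greater than $m-c$, because $\nu_k(\alpha,Z)<c-m$. The same holds for $\langle\xi',x\rangle$ by the definition of $\xi'$, and for the last term by (F3) and (4). Hence $\langle\xi_\lambda,x\rangle=0$ for every $\lambda\le m-c$ and every Morse cycle $x$.

A cochain that annihilates all cycles is a coboundary. So $\xi_\lambda=\partial_0^*y_\lambda$ for some $y_\lambda\in CM^*$. Summing over the nonzero $\xi_\lambda$, the cycle
$$\xi-\partial\sum T^\lambda y_\lambda=\xi'-\sum T^\lambda(\partial y_\lambda-\partial_0^*y_\lambda)$$
also represents $\alpha$. By (3), each term of the last sum has action less than $m-\delta-\lambda\le c$. So this cycle has $\ell_K<c$, which contradicts the definition of $c$.

Letting $\delta\to0$ and then $\epsilon\to0$ proves Proposition 3, and with it Theorem A. ∎

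## 5. Proof of Theorem B

The formula in Theorem A is a maximum over $j$. By (F2), it therefore suffices to prove, for a single tube and $H=(a-\mu)_+$, that
$$\zeta_e(H)=(a-\sigma_e(Z))_+ .$$
Put $v_k=-\nu(e*[Z]^k)$ and $\sigma=\sigma_e(Z)$. Then $v_k\ge-\nu(e)$ and $v_k/k\to\sigma$.

For the upper bound, the identity $\langle e,\beta*[Z]^{k-1}\rangle=\langle e*[Z]^{k-1},\beta\rangle$ gives $\nu_k(e,Z)\le-v_{k-1}$. Take $0\le\sigma'<\sigma$, or $\sigma'=0$ if $\sigma=0$. Then $v_{k-1}\ge\sigma'k-C$ for a constant $C$ and all $k$. Theorem A gives
$$c(e,NH)\le\max\{\nu(e),\ N(a-\sigma')_++C\}.$$
Hence $\zeta_e(H)\le(a-\sigma)_+$.

For the lower bound, let $\alpha$ run over a basis of $H_*(M;\mathbb K)$. Apply (F1) and Theorem A with $k=N$ and $\beta=[Z]$. Whenever $e*\alpha\neq0$, this gives
$$c(e,NH)\ge c(e*\alpha,NH)\ge Na+\nu\langle\alpha,e*[Z]^N\rangle .$$
By Poincaré duality, the maximum of the right side over the basis is $Na-v_N$. Also $c(e,NH)\ge\nu(e)$. Hence $\zeta_e(H)\ge(a-\sigma)_+$. ∎

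## 6. Proof of Theorem C

From now on write $c(H)=c([M],H)$. We use the following form of Ishikawa's deformation argument.

**Deformation principle.** Let $H_s$, $s\in[0,1]$, be a smooth family whose $s$-derivative is supported in the interior of a compact set $W$. By parametric transversality, there are arbitrarily $C^\infty$-small perturbations $K_s$ that are independent of $s$ outside $W$ and nondegenerate for $s=0,1$ and for almost every $s$. The orbits avoiding $W$ do not depend on $s$, so their actions form a countable set $S$.

Let $\varphi$ be a Lipschitz function on $[0,1]$, and let $I$ be an open interval containing $\varphi(0)$. Suppose that, for almost every $s$, either $\varphi(s)\in S$ or $\varphi(s)\notin I$. Then $\varphi$ is constant, because its image meets $I$ in a null set.

*Proof of Theorem C.* By (F2), it suffices to take one domain $U$, fix $0<r'<1$, and bound $c(F)$ uniformly over all $F$ compactly supported in $\{\rho<r'\}$.

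Choose $r'<r<r''<1$. Choose $0<\epsilon<r'/3$ such that $\{\rho\le3\epsilon\}$ has finite displacement energy $C$. By hypothesis, the distance $d$ from $\kappa\cdot[\epsilon,r'']$ to $R(U)$ is positive. Fix $\tau$ such that
$$\tau\epsilon>C+3,\qquad\tau(r''-r)>3,\qquad\tau d>n+1 .$$

Choose smooth nonincreasing functions $b,g,\chi:[0,1]\to[0,\infty)$, all constant near 0, such that

* $b(t)=\tau(r-t)$ on $[\epsilon,r']$, and $b=0$ near 1;
* $g$ is convex on $[\epsilon,1]$, is supported in $[0,r')$, and satisfies $g(\rho)\ge F$;
* $\chi=1$ near $[0,\epsilon]$, and $\chi=0$ on $[2\epsilon,1]$.

Put
$$f_s=b+(\chi+s(1-\chi))g,\qquad H_s=f_s(\rho),\qquad W=\{\epsilon\le\rho\le r'\}.$$
Then $H_1\ge F$. Outside $\{\rho\le2\epsilon\}$ we have $H_0\le\tau(r-2\epsilon)$, so (F1) gives
$$0\le c(H_0)\le\tau(r-2\epsilon)+C. \tag{5}$$

A contractible orbit of $H_s$ at level $t\in[\epsilon,r']$ is a reversed Reeb orbit $y$ of period $T=-f_s'(t)\ge\tau$. Cap it by a disc in $\overline U$ with a sphere $A$ attached, and put $x=\omega(A)/T$. Its action is
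$$f_s(t)+tT-\omega(A)=f_s(t)+f_s'(t)(x-t).$$
Its mean index is $-\Delta(y)+2c_1(A)$, since the shear coming from $f_s''$ does not affect the mean index [I, §3]. There are three cases.

1. If $x\le\epsilon$, the action is at least $\tau(r-t)+\tau(t-\epsilon)=\tau(r-\epsilon)$. This exceeds $c(H_0)+3$.
2. If $x\ge r''$, then $b$ contributes $\tau(r-x)<-3$ to the action. The other summand of $f_s$ contributes at most 0. Indeed, $g(t)+g'(t)(x-t)\le0$ by convexity, and the factor $\chi+s(1-\chi)$ is nonincreasing. So the action is less than $c(H_0)-3$.
3. If $\epsilon\le x\le r''$, the mean index equals $2T\big(\kappa x-\Delta(y)/2T\big)$. Its absolute value is at least $2\tau d>2n+2$.

A small perturbation changes actions and mean indices by small amounts that do not depend on $A$. An orbit with $CZ=-n$ has mean index of absolute value at most $2n$. So for $K_s$ close to $H_s$, no capped orbit meeting $W$ has both $CZ=-n$ and action within 2 of $c(H_0)$.

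By (F1) and the deformation principle, $c(K_s)$ is constant. In the limit we get $c(F)\le c(H_1)=c(H_0)$. The bound (5) does not depend on $F$. ∎

## 7. Proof of Theorem D

By (F2) and [I, §4], it suffices to bound $c(F)$ uniformly for $F$ compactly supported in a strictly convex domain $U$ whose closure is embedded in $M$. After a small perturbation, the Reeb flow on $\partial U$ is nondegenerate. By Hofer–Wysocki–Zehnder [HWZ], every closed Reeb orbit has Conley–Zehnder index at least 3.

Let $\mathcal K=-c_1(M)$. We use Taubes' theorem [Tau] in the following form. If $M$ is minimal and $b^+>1$, then for generic compatible $J$ the Poincaré dual of $\mathcal K$ is $\sum m_i[C_i]$. Here the $C_i$ are disjoint, connected, embedded $J$-holomorphic curves and $m_i\ge1$. Moreover $m_i=1$ unless $C_i$ is a torus of square zero.

By adjunction, the genus $g_i$ of $C_i$ satisfies
$$g_i-1=C_i^2=-c_1(C_i).$$
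Minimality gives $g_i\ge1$. Consequently $g_i\le\mathcal K^2+1$. Also $\omega(C_i)\le\mathcal K\cdot[\omega]$.

### Step 1. The curves can be chosen disjoint from $\overline U$

Stretch the neck along $\partial U$, using an almost complex structure that is generic on the completion $X$ of $M\setminus U$. Compute relative Chern numbers with the trivialization of the canonical bundle over $U$.

A somewhere injective curve in $X$ of genus $g$ with $l$ punctures has nonnegative index [W]:
$$0\le2g-2+l+2c_1-\sum CZ\le2(c_1+g-1-l).$$
Under a branched cover of degree $d$, the Riemann–Hurwitz formula shows that $c_1+g-1$ is at least $d$ times its value for the underlying curve. So every nonconstant finite-energy curve in $X$ has $c_1+g\ge1$. If it has a puncture, then $c_1+g\ge2$.

Consider connected nonconstant stable curves in $M$, of arithmetic genus $g$, that satisfy $c_1+g=1$ and the above bounds on genus and area. Suppose that such curves meet $\overline U$ for arbitrarily long necks. By SFT compactness [BEHWZ], a subsequence converges to a building with a punctured component in $X$.

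The Chern numbers of the components in $X$ add up to $c_1$, and their genera add up to at most $g$. Hence $c_1+g\ge2$, a contradiction.

So for a sufficiently long neck all such curves avoid $\overline U$. By Gromov compactness the same holds for all nearby $J$. Applying Taubes' theorem to a generic nearby $J$, we obtain $C=\bigcup C_i$ disjoint from $\overline U$.

### Step 2. A subcomplex

Choose small disjoint tubes around the $C_i$ that avoid $\overline U$. Take a new $J$ equal to $J_V$ on them. Fix a Morse–Smale function $f$ on $C$ and a small $\delta>0$. Consider Hamiltonians $K$ equal to $\delta(\mu+f\circ p)$ on the tubes.

The tubes are aspherical. So Floer, continuation and PSS solutions that stay in them have small energy and are regular gradient lines. Transversality can therefore be achieved by perturbing only outside the tubes.

In this step we use the $\mathbb Z$-graded Floer complex of capped orbits, as in [I]. It gives the same number $c(K)$. Every 1-periodic orbit either avoids $C$ or is constant. So the intersection number
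$$\iota(x,w)=\sum m_i\,(w\cdot C_i)$$
is defined for every capped orbit.

We claim that every Floer cylinder, continuation cylinder, PSS plane and sphere bubble has nonnegative intersection with each $C_i$. Here ends on $C_i$ are closed up by adding a point.

A solution contained in $C_i$ contributes zero, because $\pi_2(C_i)=0$. For any other solution, the normal component $v$ near $C_i$ satisfies a complex-linear Cauchy–Riemann equation, as in Lemma 4. So its zeros are isolated and positive.

It remains to consider an end converging to a point of $C_i$. Take a holomorphic coordinate $z$ centred at the puncture. The same equation, with exponential convergence, gives
$$v=|z|^{\pm\delta}e^{h(z)}P(z),$$
with $h$ continuous on the disc and $P$ holomorphic on the punctured disc. Since $v$ is bounded and $\delta<1$, the function $P$ has no pole. So this end also contributes nonnegatively. The claim follows.

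Thus the capped orbits with $\iota\ge0$ span a subcomplex $CF'(K)$ containing the PSS cycle of $[M]$. Continuation maps preserve these subcomplexes, and so do the chain homotopies comparing PSS cycles.

Let $c'(K)$ be the infimum of $\ell_K$ over cycles homologous to the PSS cycle within $CF'(K)$. The usual energy estimates show that $c'$ is 1-Lipschitz and that
$$c(K)\le c'(K)\le\max K .$$
In each degree, $CF'(K)$ is a finite-dimensional space over the Novikov field of $\ker c_1$, with a basis of capped orbits. By the best approximation theorem of [U1], $c'(K)$ is the action of a capped orbit with $CZ=-n$ and $\iota\ge0$.

### Step 3. Deformation

Given $F$ compactly supported in $U$, Ishikawa [I, §4, case $\kappa=0$] constructs a family $H_s$, $s\in[0,1]$, supported in $U$. The construction takes place inside $U$ and uses no hypothesis on $M$. The family has these properties.

* $H_1\ge F$, and $\max H_0\le C_U$ for a constant depending only on $U$.
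* $\partial_sH_s$ is supported in the interior of a compact set $W\subset U$.
* After a sufficiently small perturbation, every nondegenerate orbit meeting $W$ has $CZ<-n$ when capped in $U$.

Take the perturbation $K_s$ from the deformation principle, arranged to be of the form used in Step 2. Consider an orbit meeting $W$, capped by a disc in $U$ with a sphere $A$ attached. It has $\iota=-c_1(A)$. If $\iota\ge0$, then attaching $A$ does not raise the index, so $CZ<-n$.

Hence, for almost every $s$, the number $c'(K_s)$ is the action of an orbit avoiding $W$. By the deformation principle it is constant in $s$. Therefore
$$c(K_1)\le c'(K_1)=c'(K_0)\le\max K_0 .$$
Letting the perturbation, including $\delta$, tend to zero gives $c(F)\le C_U$. ∎
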